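# Ringing the Bell Louder: An Optimal Test of Bell Inequalities with Boosted $t\bar t$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boosted top quark pairs are predicted to have spin states that violate Bell inequalities, but existing projections reach only about $5\sigma$ with the full HL-LHC dataset. We derive the most sensitive test that is linear in the spin correlations. We prove that, for large semileptonic samples, no test using the same observables exceeds its significance by more than 17%. We evaluate it with leading-order spin correlations and rates normalized to a published detector-level study. The statistical significance of CHSH violation at 3 ab$^{-1}$ rises from $4.8\sigma$ to $8.5\sigma$ for the least favorable parton mixture, and to $11.6\sigma$ for a nominal one. The same events show violation of a broadcast Bell inequality, a less demanding criterion, at $20$–$26\sigma$. That violation stays above $5\sigma$ with a 5% systematic uncertainty. The projections are analytic estimates and involve no new simulation.

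## I. INTRODUCTION

Bell inequalities separate the correlations that a shared classical variable can produce from those that require quantum mechanics [1, 2]. Their violation is routine in optical and atomic experiments. Top quark pairs carry the question to the TeV scale, since the two spins form a pair of qubits whose state can be read from the decay angles [3]. ATLAS and CMS have observed entanglement in this system [4]. There is also evidence for steering, but no Bell violation has been established [5].

Most proposals use central, boosted pairs and the Clauser–Horne–Shimony–Holt (CHSH) inequality. The first study optimized the spin axes on the data [6], which biases the estimate [7]. With fixed axes and dedicated observables, Aguilar-Saavedra and Casas found a 17% statistical error on the violation in the dileptonic channel at 3 ab$^{-1}$, at parton level [8]. Dong, Gonçalves, Kong, and Navarro introduced the semileptonic channel and obtained $4.8\sigma$ at the same luminosity, including detector effects [9]. Han, Low, and Wu obtained $4.1\sigma$ [10]. Cheng, Han, and Low showed that the violation is largest in the basis that diagonalizes the spin correlations [11].

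Near threshold, toponium raises the statistical reach of existing data to about $9\sigma$, although only about $2\sigma$ is expected once systematic uncertainties are included [12]. There, unlike in the boosted regime, the two decays are mostly timelike separated.

Each of these studies chooses a signal region and an indicator. In this paper we optimize both at once, in closed form, and bound the gain available to any other test. Applied to the boosted semileptonic sample of Ref. [9], the result reduces the luminosity needed to observe CHSH violation by a factor of 3.4 to 4.6. We then apply the method to a broadcast Bell inequality, which leaves much more room for systematic errors.

Several ingredients are known. Nguyen *et al.* constructed momentum-dependent entanglement witnesses evaluated event by event [13]. The witness attached to the nearest point of a convex set appears in Ref. [14], and weighting events by their sensitivity is the idea behind optimal observables [15]. Relative entropy was used to rank Bell experiments in Ref. [16]. The broadcast inequality is due to Bowles, Hirsch, and Cavalcanti [17]. Our contributions are the optimal collider test and its converse, Eqs. (11) and (12), the application of the broadcast inequality to top quarks, and the resulting sensitivities.

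Section II derives the test, and Sec. III gives the parton-level correlations. Section IV specifies the rates and assumptions, Sec. V presents the projections, and Sec. VI concludes.

## II. THEORETICAL FRAMEWORK

### A. CHSH inequalities

We write the spin state as

$$
\rho=\frac14\Big[1+\sum_i\big(B_i\,\sigma_i\otimes1+\bar B_i\,1\otimes\sigma_i\big)+\sum_{ij}C_{ij}\,\sigma_i\otimes\sigma_j\Big]. \tag{1}
$$

Let $s_1\ge s_2\ge s_3\ge0$ be the singular values of $C$. For real matrices we use $W\cdot C=\mathrm{tr}(W^TC)$ and $\|C\|^2=C\cdot C=s_1^2+s_2^2+s_3^2$.

By the Horodecki criterion [18], $\rho$ obeys the CHSH inequality for every choice of axes if and only if $C$ belongs to

$$
K_2=\{C:\ s_1^2+s_2^2\le1\}. \tag{2}
$$

Each CHSH inequality is linear in $C$, so $K_2$ is closed and convex. The indicators used in Ref. [9],

$$
\mathcal B_1=|C_{rr}-C_{nn}|-\sqrt2,\qquad \mathcal B_2=|C_{kk}+C_{rr}|-\sqrt2, \tag{3}
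$$

correspond to two particular choices of axes in the helicity basis $(\hat k,\hat r,\hat n)$.

### B. Broadcast Bell inequality

Adding measurement settings helps little. For a singlet mixed with white noise, it lowers the critical visibility from $0.707$ to $0.692$ [19]. More is gained if one qubit passes through a local channel with two outputs, which are then measured separately [17]. This uses one copy of the state and no postselection.

Let the first qubit be measured with $A_1$, $A_2$, or $A_3$, and the two outputs with $F_\pm$ and $H_\pm$. All outcomes are $\pm1$. Suppose that the two *original* qubits are correlated only through a classical variable $\lambda$, while the two outputs may share any no-signaling correlation. Then [17]

$$
I=\langle A_1(F_++F_-)(H_++H_-)\rangle+\langle A_2(F_++F_-)(H_+-H_-)\rangle+2\langle A_3(F_+-F_-)\rangle\le4. \tag{4}
$$

To see this, fix $\lambda$ and set $R_\pm=\langle(F_++F_-)H_\pm\rangle$ and $Q=\langle F_+-F_-\rangle$. Then

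$$
I\le|R_++R_-|+|R_+-R_-|+2|Q|=2\big(\max_\pm|R_\pm|+|Q|\big).
$$

Fix the setting of $H$ that attains the maximum. By no-signaling, $Q$ may be evaluated with this setting, and the distribution of its outcome does not depend on the setting of $F$. Given that outcome, the means $f_\pm$ of $F_\pm$ satisfy $|f_++f_-|+|f_+-f_-|\le2$. Averaging proves Eq. (4).

We need the quantum value for a general $C$. Choose local axes in which $C$ is diagonal, and take $A_i=\pm\sigma_i$ with the sign of $C_{ii}$. Use the channel $|0\rangle\to|00\rangle$, $|1\rangle\to|11\rangle$. The output observables $\sigma_1\otimes\sigma_1$, $\sigma_1\otimes\sigma_2$, and $\sigma_3\otimes1$ then have the expectation values of $\sigma_1$, $\sigma_2$, and $\sigma_3$ on the input. With

$$
F_\pm=\cos\chi\,\sigma_1\pm\sin\chi\,\sigma_3,\qquad H_\pm=\cos\psi\,\sigma_1\pm\sin\psi\,\sigma_2,
$$

we obtain

$$
I=4\,(s_1\cos\chi\cos\psi+s_2\cos\chi\sin\psi+s_3\sin\chi). \tag{5}
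$$

The maximum over the angles is $4\|C\|$. A state therefore violates Eq. (4) whenever $C$ lies outside

$$
K_3=\{C:\ s_1^2+s_2^2+s_3^2\le1\}. \tag{6}
$$

Since $K_3\subset K_2$, this is less demanding than CHSH violation, and we report the two separately. The condition $\|C\|>1$ is also the three-setting steering criterion [20]. Steering of top quarks is studied in Refs. [5, 12, 21]. Equation (5) shows that a state meeting this particular steering criterion also violates a Bell inequality.

### C. Top polarization and quantum tomography

Let $z=(m_{t\bar t},\cos\theta_{\rm CM})$ denote the production kinematics. Let $a$ and $b$ be the unit vectors of the two spin analyzers in their parent rest frames, with the sign of $b$ reversed for the antitop. In the semileptonic channel the analyzers are the charged lepton and the optimal hadronic direction [22]. Their analyzing powers are $1$ and $0.64$.

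At fixed $z$, the density of $(a,b)$ relative to the isotropic distribution is

$$
1+\beta_a\,B\cdot a+\beta_b\,\bar B\cdot b+\beta\,a^TC(z)\,b,\qquad\beta=\beta_a\beta_b=0.64. \tag{7}
$$

The isotropic average of $a_ia_j$ is $\delta_{ij}/3$, and odd moments vanish. Hence, for any matrix $W$ and any state,

$$
E[a^TWb]=\frac\beta9\,W\cdot C,\qquad E[(a^TWb)^2]=\frac{\|W\|^2}{9}. \tag{8}
$$

### D. Optimal Bell test

Let $K$ be $K_2$ or $K_3$. The null hypothesis is that $C(z)\in K$ at every $z$, with arbitrary rates and polarizations. Rejecting it shows that the state violates the inequality somewhere in phase space. This is also what a positive helicity-basis indicator shows [11].

Choose a witness $W(z)$ before looking at the data, and define $h(W)=\max_{C'\in K}W\cdot C'$. Summing over events, set

$$
T=\sum_i\Big[\frac9\beta\,a_i^TW(z_i)\,b_i-h\big(W(z_i)\big)\Big],\qquad
\sigma_T^2=\frac9{\beta^2}\sum_i\|W(z_i)\|^2. \tag{9}
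$$

Given the $z_i$, Eq. (8) shows that the variance of $T$ is at most $\sigma_T^2$ for every state. Under the null hypothesis its mean is at most zero. Thus $T/\sigma_T$ is a valid significance for any $W$. Its expected value at large luminosity $\mathcal L$ is

$$
Z[W]=\frac{\beta\sqrt{\mathcal L}}{3}\;
\frac{\int d\sigma\,[\,W\cdot C-h(W)\,]}{\big(\int d\sigma\,\|W\|^2\big)^{1/2}}, \tag{10}
$$

where $d\sigma$ is the selected cross section. Any choice of cuts, spin basis, and CHSH axes is a choice of $W(z)$.

Let $P(z)$ be the point of $K$ nearest to $C(z)$, and let $d(z)=\|C-P\|$. **The maximum of Eq. (10) is attained at $W=C-P$ and equals**

$$
\boxed{\,Z_{\rm opt}=\frac\beta3\Big(\mathcal L\int d\sigma\;d(z)^2\Big)^{1/2}.} \tag{11}
$$

For the upper bound, note that $P\in K$ implies

$$
W\cdot C-h(W)\le W\cdot(C-P)\le\|W\|\,d.
$$

The Cauchy–Schwarz inequality in $d\sigma$ then gives $Z[W]\le Z_{\rm opt}$.

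For equality, take $W=C-P$ and any $C'\in K$. The segment from $P$ to $C'$ lies in $K$, so the distance to $C$ cannot decrease on leaving $P$ along it. This gives $W\cdot(C'-P)\le0$, and hence $h(W)=W\cdot P$. Then $W\cdot C-h(W)=d^2=\|W\|^2$, which proves Eq. (11).

Nonlinear methods, such as likelihood fits or neural networks, can add little. In Appendix B we prove that, for unpolarized production, **every valid test based on $(z,a,b)$ has a median significance bounded by**

$$
\limsup_{\mathcal L\to\infty}\frac{Z}{Z_{\rm opt}}\le\sqrt{G(\beta)},\qquad
G(\beta)=\frac{3\,(\operatorname{artanh}\beta-\beta)}{\beta^3}. \tag{12}
$$

For $\beta=0.64$, $\sqrt G=1.163$.

The distances to the two sets are explicit. Write $t_+=\max(t,0)$. For the ball $K_3$, we have $d_3=(\|C\|-1)_+$. For $K_2$, let $r=(s_1^2+s_2^2)^{1/2}$. Then $d_2=0$ if $r\le1$, and otherwise (Appendix A)

$$
d_2^2=\min_{0\le\phi\le\pi/4}\big[(s_1-\cos\phi)^2+(s_2-\sin\phi)^2+(s_3-\sin\phi)_+^2\big]. \tag{13}
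$$

If $s_3\le s_2/r$, this reduces to $d_2=r-1$. If $s_3>s_2/r$, it is strictly larger. In that case the best test combines several CHSH inequalities and is more sensitive than the one with the largest violation.

In practice $W$ is computed from the standard model prediction for $C(z)$. A wrong prediction costs sensitivity but cannot invalidate the test. This distinguishes it from kinematic tomography [23], which infers the state from the assumed production amplitude.

### E. Comparison with two-coefficient indicators

Consider $N$ events with $\mathcal B=|C_{11}\pm C_{22}|-\sqrt2>0$ in some basis. This indicator is a witness of norm $\sqrt2$, so Eq. (10) gives

$$
Z=\frac{\beta\sqrt N}{3}\,\frac{\mathcal B}{\sqrt2}.
$$

Reference [9] instead extracts each coefficient from an asymmetry, with error $4/(\beta\sqrt N)$. This lowers $Z$ by a factor of $3/4$. The smaller variance of moments was noted in Ref. [10].

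Positivity of $\rho$ requires $|C_{11}\pm C_{22}|\le1\mp C_{33}$ [8], so $|C_{33}|\ge\mathcal B+\sqrt2-1$. Therefore

$$
\sqrt3\,\|C\|\ge\sum_i|C_{ii}|\ge2\mathcal B+2\sqrt2-1>2\mathcal B+\sqrt3,
$$

which gives

$$
d_3>\sqrt{\frac83}\;\frac{\mathcal B}{\sqrt2}. \tag{14}
$$

On any sample described by Eq. (7), boosted or near threshold, the broadcast test is thus more than 1.63 times as significant as the moment estimate of such an indicator.

## III. PARTON LEVEL DISTRIBUTIONS

Define

$$
y=\frac{4m_t^2}{m_{t\bar t}^2},\qquad u=\cos^2\theta_{\rm CM},\qquad x=(1-y)(1-u),
$$

with $m_t=173$ GeV. At leading order the top quarks are unpolarized, and only two spin states occur [3, 11, 24]. Quark annihilation and unlike-helicity gluons give $C^U$, while like-helicity gluons give $C^L$. In the order $(k,r,n)$,

$$
C^U=\frac1{2-x}\begin{pmatrix}2u+x&2\sqrt{yu(1-u)}&0\\2\sqrt{yu(1-u)}&(1-u)(1+y)&0\\0&0&-x\end{pmatrix},\qquad
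C^L=-\,\mathrm{diag}\Big(1,\frac y{2-y},\frac y{2-y}\Big). \tag{15}
$$

The two gluon configurations have rates in the ratio $x(2-x):y(2-y)$. Let $g\in[0,1]$ be the fraction of the $C^U$ events that come from gluons. Then

$$
C=\frac{x(2-x)\,C^U+g\,y(2-y)\,C^L}{A},\qquad A=x(2-x)+g\,y(2-y). \tag{16}
$$

The parton distributions enter $C$ only through $g$. In the region used below, the singular values are

$$
s_{1,3}=\frac{x-gy\pm\Delta}{A},\qquad s_2=\frac{x^2+gy^2}{A}, \tag{17}
$$

$$
\Delta^2=\big[x(y-u-uy)+gy(1-y)\big]^2+4x^2yu(1-u).
$$

The indicators of Eq. (3) become

$$
\mathcal B_1=\frac{2x(1-u)}A-\sqrt2,\qquad\mathcal B_2=\frac{2(x-gy)}A-\sqrt2. \tag{18}
$$

Pure gluon fusion, $g=1$, is the least favorable mixture. Its optimal witness has the eigenvectors and eigenvalue signs of $C$ (Appendix A). Its $(k,r)$ block is therefore positive semidefinite, and $W_{nn}\le0$. The $(k,r)$ block of $C^U$ has the positive eigenvalues $1$ and $x/(2-x)$, while that of $C^L$ is negative definite. Since $x>y$ in our region,

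$$
W\cdot C^U\ge|W_{nn}|\,\frac x{2-x}\ge|W_{nn}|\,\frac y{2-y}\ge W\cdot C^L. \tag{19}
$$

At a given event rate, lowering $g$ can therefore only increase the significance of this test.

We quote results for $g=1$ and for a nominal value $g=3/4$. The latter is motivated by the singlet fraction, $(1-\mathrm{tr}\,C)/4=gy/A$. For $m_{t\bar t}>0.8$ TeV and $|\cos\theta_{\rm CM}|<0.6$ at 13 TeV, Ref. [8] finds $(C_{kk},C_{rr},C_{nn})=(0.51,0.64,-0.52)$. At the typical values $y\simeq0.134$ and $u\simeq0.12$, this corresponds to $g\simeq0.79$. Our events are heavier and more central, which reduces the gluon share.

## IV. ANALYSIS

We take the normalization from Ref. [9], which includes top tagging, $b$-tagging, and lepton selection at 14 TeV. Its Bell region, $m_{t\bar t}>1.3$ TeV and $|\cos\theta_{\rm CM}|<0.2$, contains $8.25$ fb. This is $N_0=24\,750$ events at 3 ab$^{-1}$. We extend it with the rate model

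$$
\sigma\big(m_{t\bar t}>m,\ |\cos\theta_{\rm CM}|<c\big)=8.25\ {\rm fb}\;\frac c{0.2}\Big(\frac{1.3\ {\rm TeV}}m\Big)^5,\qquad m\le1.3\ {\rm TeV}. \tag{20}
$$

We evaluate the integral in Eq. (11) over the twelve cells of Table I, using one point per cell. For the three angular intervals we use $u=0.014,\ 0.064,\ 0.124$. For the three bounded mass intervals we use $y=0.082,\ 0.107,\ 0.135$. These are the cell means under Eq. (20), rounded up. Above 1.3 TeV we use $y=0.053$, the mean for a steeper $m^{-6}$ tail.

**TABLE I.** Relative event numbers $n=N/N_0$, singular values, and distances to $K_2$ and $K_3$. The last term of Eq. (13) contributes in five cases: the first two rows for $g=1$, with $\sin\phi=0.680,\ 0.651$, and the first three rows for $g=3/4$, with $\sin\phi=0.690,\ 0.658,\ 0.612$.

| $m_{t\bar t}$ [TeV] | $\lvert\cos\theta_{\rm CM}\rvert$ | $n$ | $s_1,s_2,s_3$ ($g=1$) | $d_2$ | $d_3$ | $s_1,s_2,s_3$ ($g=3/4$) | $d_2$ | $d_3$ |
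|---|---|---|---|---|---|---|---|---|
| $>1.3$ | 0–0.2 | 1 | .892, .796, .711 | .199 | .391 | .916, .815, .750 | .237 | .437 |
| | 0.2–0.3 | 0.5 | .862, .723, .667 | .127 | .308 | .892, .740, .699 | .166 | .353 |
| | 0.3–0.4 | 0.5 | .841, .643, .605 | .059 | .219 | .876, .658, .631 | .099 | .264 |
| 1.15–1.3 | 0–0.2 | 0.846 | .846, .719, .587 | .111 | .257 | .880, .743, .642 | .152 | .318 |
| | 0.2–0.3 | 0.423 | .814, .655, .553 | .044 | .182 | .852, .677, .601 | .088 | .243 |
| | 0.3–0.4 | 0.423 | .784, .584, .507 | 0 | .101 | .829, .604, .547 | .026 | .162 |
| 1.0–1.15 | 0–0.2 | 1.867 | .810, .662, .492 | .046 | .156 | .850, .689, .557 | .094 | .228 |
| | 0.2–0.3 | 0.933 | .776, .604, .464 | 0 | .087 | .821, .629, .522 | .034 | .159 |
| | 0.3–0.4 | 0.933 | .743, .540, .426 | 0 | .012 | .794, .562, .477 | 0 | .084 |
| 0.9–1.0 | 0–0.2 | 2.575 | .771, .606, .396 | 0 | .058 | .818, .635, .470 | .035 | .137 |
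| | 0.2–0.3 | 1.287 | .737, .554, .373 | 0 | 0 | .789, .581, .441 | 0 | .074 |
| | 0.3–0.4 | 1.287 | .702, .497, .342 | 0 | 0 | .759, .520, .403 | 0 | .004 |

These inputs can be checked against Ref. [9] in three ways.

- **Rates.** For $m=0.8$ TeV and $c=0.6$, Eq. (20) gives 280 fb, against the reported 382.8 fb. An underestimate is expected, since we ignore the rise of the cross section away from $90^\circ$.
- **Correlations.** In the first cell, Eq. (18) gives $(\mathcal B_1,\mathcal B_2)=(0.262,\,0.189)$ for $g=1$ and $(0.302,\,0.252)$ for $g=3/4$. The reported parton-level values are $0.267\pm0.023$ and $0.204\pm0.023$. Thus $g=1$ gives the closer comparison with that work.
- **Errors.** Equation (7) predicts an asymmetry error $4\sqrt2/(\beta\sqrt{N_0})=0.056$ on each indicator. The reported errors after detector simulation and unfolding are $0.057$ and $0.058$.

Guided by the last check, we use Eq. (7) for acceptance-corrected events. We assume that these corrections inflate the error of $T$ as little as they inflate that of the asymmetries. We have not verified this with a detector simulation. A common loss of analyzing power or efficiency would rescale all the statistical significances and leave their ratios unchanged. We neglect higher-order corrections and the backgrounds, which are about 2% of the signal [9].

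## V. RESULTS

At 3 ab$^{-1}$, Eq. (11) reads $Z_{\rm opt}=33.56\,(\sum n\,d^2)^{1/2}$. Table I gives

$$
\sum n\,d_2^2=0.0647\ \ (0.1188),\qquad\sum n\,d_3^2=0.360\ \ (0.593). \tag{21}
$$

Here and below, the first number is for $g=1$ and the number in parentheses is for $g=3/4$. The resulting significances are

$$
Z_{\rm CHSH}=8.5\ \ (11.6),\qquad Z_{\rm broadcast}=20\ \ (26). \tag{22}
$$

Table II separates the sources of the gain. Its first row is the method of Ref. [9], and for $g=1$ it agrees with the published $4.8\sigma$. The fourth row uses witnesses of equal norm in the three (six) cells with the largest $d_2$, which is the best unweighted selection of cells.

**TABLE II.** Expected statistical sensitivity of one experiment in the semileptonic channel at 14 TeV, for $g=1$ ($g=3/4$).

| Test | $Z$ at 3 ab$^{-1}$ | $\mathcal L$ for $5\sigma$ [ab$^{-1}$] |
|---|---|---|
| $\mathcal B_1$ from asymmetries, first cell | 4.7 (5.4) | 3.5 (2.6) |
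| $\mathcal B_1$ from moments, first cell | 6.2 (7.2) | 1.9 (1.5) |
| CHSH, optimal witness, first cell | 6.7 (8.0) | 1.7 (1.2) |
| CHSH, optimal witnesses, best cut | 7.8 (10.5) | 1.2 (0.68) |
| **CHSH, optimal test** | **8.5 (11.6)** | **1.0 (0.56)** |
| **Broadcast, optimal test** | **20 (26)** | **0.19 (0.11)** |

Systematic uncertainties favor the cells with the largest violation. To illustrate their effect, we keep only the first cell and assign a relative uncertainty $\kappa$ to the overall size of the measured correlations. We use unit-norm witnesses with $h=1$, whose singular values are $(s_1,s_2,0)/r$ for CHSH and $(s_1,s_2,s_3)/\|C\|$ for the broadcast test. Their margins are $\delta=r-1=0.196\ (0.226)$ and $\delta=d_3=0.391\ (0.437)$, respectively. Adding the errors in quadrature gives

$$
Z=\frac{\delta}{\sqrt{9/(\beta^2N_0)+\kappa^2(1+\delta)^2}}. \tag{23}
$$

For $\kappa=2\%$, CHSH violation remains at $5.1\sigma$ ($5.9\sigma$), compared with $4.0\sigma$ ($4.6\sigma$) for $\mathcal B_1$ from asymmetries. For $\kappa=5\%$, it falls to $2.9\sigma$ ($3.3\sigma$), while the broadcast test retains $5.2\sigma$ ($5.6\sigma$).

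Per unit luminosity, our boosted CHSH projection remains below the purely statistical reach quoted near threshold [12]. We have not recomputed that analysis, although Eqs. (11) and (14) apply in that regime as well.

## VI. SUMMARY

We have derived the optimal linear Bell test for a pair of spins measured through their decays. Each event is weighted by the displacement of its predicted correlation matrix from the set allowed by the inequalities. The significance is given by Eq. (11). With the standard hadronic polarimeter, no test based on the same observables improves on it asymptotically by more than 17%. These statements are exact consequences of the decay distribution in Eq. (7).

For boosted semileptonic top pairs, inputs that reproduce the $4.8\sigma$ projection of Ref. [9] give $8.5\sigma$ for CHSH violation. A nominal quark–antiquark admixture raises this to $11.6\sigma$. Violation of the broadcast inequality reaches a statistical significance of $5\sigma$ with less than 200 fb$^{-1}$ at 14 TeV, and it survives a 5% systematic uncertainty at the HL-LHC. These numbers rest on the assumptions of Sec. IV and should be confirmed with a full detector simulation.

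## APPENDIX A: NEAREST POINT OF THE ALLOWED SET

If $P$ has ordered singular values $p_i$, von Neumann's trace inequality gives

$$
\|C-P\|^2\ge\sum_i(s_i-p_i)^2,
$$

with equality when $P$ has the singular vectors of $C$. Membership in $K_2$ depends only on the $p_i$, so it suffices to minimize the right-hand side.

For $r>1$, the minimum lies on the boundary, where $(p_1,p_2)=(\cos\phi,\sin\phi)$ with $0\le\phi\le\pi/4$. The only remaining constraint is $p_3\le p_2$, so $p_3=\min(s_3,p_2)$. This proves Eq. (13). Replacing each $p_i$ by $\min(p_i,s_i)$ preserves the constraints and cannot increase the distance. Hence $p_i\le s_i$ at the minimum, and $W=C-P$ has the signs of $C$.

Appendix B requires $P$ to describe a physical state. An unpolarized state is positive if and only if

$$
s_1+s_2-s_3\le1\quad(\det C<0),\qquad s_1+s_2+s_3\le1\quad(\det C\ge0).
$$

When $r>1$, only the first case is possible. If $p_3=s_3$, then $p_1+p_2-p_3\le s_1+s_2-s_3\le1$. If $p_3=p_2$, the same combination equals $p_1\le1$. Thus $P$ is physical.

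For $K_3$ and $\|C\|>1$, the nearest point is $P=C/\|C\|$. It describes a mixture of $\rho$ with white noise and is also physical.

## APPENDIX B: BOUND ON ARBITRARY TESTS

We compare the true model with the unpolarized null model that has the same rate and correlation matrix $P(z)$. Set $t=\beta\,a^TCb$ and $v=\beta\,a^TPb$, and let $\langle\cdot\rangle_\Omega$ denote the isotropic average. The log-likelihood ratio is

$$
\ell=\sum_i\ln\frac{1+t_i}{1+v_i}.
$$

In the true model its mean is $\mathcal LD$, where

$$
D=\int d\sigma\,\Big\langle(1+t)\ln\frac{1+t}{1+v}\Big\rangle_\Omega. \tag{B1}
$$

Its variance is $\mathcal LV$, with $V$ finite because $|t|,|v|\le\beta<1$.

We first use the standard argument behind Stein's lemma. Suppose a test rejects with probability at least $1/2$ in the true model and at most $\alpha$ in every null model. Put $\ell_0=\mathcal LD+2\sqrt{\mathcal LV}$. By Chebyshev's inequality, the event that the test rejects and $\ell\le\ell_0$ has true probability at least $1/4$. Its null probability is then at least $e^{-\ell_0}/4$, so $\alpha\ge e^{-\ell_0}/4$. A significance $Z\ge0$ corresponds to $\alpha\le\frac12e^{-Z^2/2}$. Therefore

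$$
Z^2\le2\mathcal LD+4\sqrt{\mathcal LV}+2\ln2. \tag{B2}
$$

It remains to bound $D$. Taylor's formula gives

$$
(1+t)\ln\frac{1+t}{1+v}=(t-v)+(t-v)^2\int_0^1\frac{(1-\tau)\,d\tau}{1+v+\tau(t-v)}.
$$

The first term averages to zero. Symmetrizing under $a\to-a$, with $W=C-P$ and $C_\tau=P+\tau W$, we find

$$
D=\beta^2\int d\sigma\int_0^1d\tau\,(1-\tau)\,\Big\langle\frac{(a^TWb)^2}{1-\beta^2(a^TC_\tau b)^2}\Big\rangle_\Omega. \tag{B3}
$$

At fixed $W$, the average is convex in $C_\tau$. The singular values of $C_\tau$ are at most one, so it is a convex combination of orthogonal matrices. It therefore suffices to bound the average for orthogonal $C_\tau$. Absorbing that matrix into $b$ preserves $\|W\|$ and turns the denominator into $1-\beta^2\mu^2$, where $\mu=a\cdot b$ is uniform on $[-1,1]$.

Now decompose $W$ into its trace, antisymmetric, and symmetric traceless parts. These are inequivalent irreducible representations of the rotation group, of dimensions 1, 3, and 5, so cross terms vanish at fixed $\mu$. The corresponding parts of $ab^T$ have squared norms $\mu^2/3$, $(1-\mu^2)/2$, and $(3+\mu^2)/6$. Dividing by the dimensions, the average of $(a^TWb)^2$ per unit squared norm of each part is

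$$
\frac{\mu^2}3,\qquad\frac{1-\mu^2}6,\qquad\frac{3+\mu^2}{30}.
$$

The first expression minus the second is $(3\mu^2-1)/6$, and the first minus the third is $(3\mu^2-1)/10$. The function $3\mu^2-1$ has zero mean and increases with $\mu^2$. Its average against the increasing function $1/(1-\beta^2\mu^2)$ is therefore nonnegative. The trace part thus gives the largest value, and the average in Eq. (B3) is at most

$$
\frac{\|W\|^2}3\int_0^1\frac{\mu^2\,d\mu}{1-\beta^2\mu^2}=\frac{d^2}9\,G(\beta). \tag{B4}
$$

Hence $2\mathcal LD\le G\,Z_{\rm opt}^2$. Together with Eq. (B2), this proves Eq. (12).

The null tail of $T$ can also be bounded without a Gaussian approximation. Each term in Eq. (9) differs from its mean by at most $M=(9/\beta+\sqrt3)\,d_{\max}$. Conditional on the $z_i$, Bernstein's inequality gives

$$
{\rm Prob}(T\ge Z\sigma_T)\le\exp\Big[-\frac{Z^2}{2(1+\epsilon)}\Big],\qquad\epsilon=\frac{ZM}{3\sigma_T}. \tag{B5}
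$$

At the expected signal, $Z/\sigma_T=\beta^2/9$. Since $d_{\max}\le\sqrt3-1$, we have $\epsilon\simeq0.24\,d_{\max}<0.18$.

## APPENDIX C: SPACELIKE SEPARATION AND LOOPHOLES

Decays at times $t_1$ and $t_2$ in the pair rest frame are spacelike separated when $|t_1-t_2|/(t_1+t_2)<\sqrt{1-y}$ [7, 9]. For independent exponential times with a common mean, the left-hand side is uniform on $[0,1]$. The spacelike fraction is therefore $\sqrt{1-y}$. It exceeds 92% throughout Table I, and is at most about one half below 400 GeV.

As in other collider studies, neither the CHSH measurements nor the broadcast channel is physically implemented. The test shows that the spin state, reconstructed using quantum mechanics and the known top decay, violates the corresponding inequality. It does not exclude hidden-variable descriptions of the observed momenta [25].
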